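\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}

\title{A sharp criterion for the $C^{1}$ stability of general 1-D quasilinear hyperbolic systems with source terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the exponential stability in the $C^{1}$ norm of 1-D quasilinear hyperbolic systems with source terms and boundary feedback. We prove that two conditions on the linearized system are sufficient: it has no eigenvalue with nonnegative real part, and an explicit nonnegative $n\times n$ matrix has spectral radius less than one. No interior condition is needed. The two conditions are also necessary, provided that $n$ averaged coefficients of genuine nonlinearity avoid an explicit finite union of proper subspaces. In that case we also find the optimal decay rate and prove instability beyond the threshold. Some proviso of this kind is unavoidable: we give two genuinely nonlinear systems with the same Taylor series, one stable in finite time and the other unstable. All the results hold in the $C^{p}$ norm for every $p\geq1$.
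\end{abstract}

\section*{Introduction}

Open channels, gas pipes and transmission lines are modelled by 1-D hyperbolic balance laws, and they are usually controlled from the boundary. The classical solutions of such systems live in $C^{1}$, so it is natural to ask when a feedback makes a steady state exponentially stable in this norm. The linearized system does not settle the question in the usual way, because a nonlinear system can be stable in $H^{2}$ without being exponentially stable in $C^{1}$ \cite{CN}.

For general systems with a source term, the reference result is due to Hayat \cite{H}. It combines an interior condition with a boundary condition, and it produces a Lyapunov function in the form of a weighted sup norm. The interior condition is necessary for such a function to exist, and it can fail on long domains whatever the feedback. This leaves open which systems are actually stable. Even without a source term, Bastin, Coron and Hayat \cite[Section 2.1]{BCH} list as unsolved whether the classical sufficient condition is necessary.

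In this article we show that stability is governed by two numbers. The first is the spectral abscissa of the linearized system. The second is the growth rate of short waves when all their reflections at the boundary add up with the same sign. If both are negative, the system is exponentially stable. The converse is the harder part. We prove that a generic nonlinearity separates all the reflected characteristics, so that the signs of the waves they carry can be chosen independently.

Section 1 describes the setting. Section 2 reviews earlier work and defines the quantities in the criterion. The results are stated in Section 3 and proved in Section 4. Section 5 compares them with the known conditions, and the Appendix contains two routine computations.

\section{Preliminary properties of 1-D quasilinear hyperbolic systems}

Fix an integer $p\geq1$. Once the steady state has been subtracted and the system has been diagonalized at this state (see \cite[Section 1]{H}), the problem reads
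\begin{gather}
\partial_{t}u+A(u,x)\partial_{x}u+B(u,x)=0,\qquad t\geq0,\ x\in[0,L],\label{sys}\\
u^{\inn}(t)=G(u^{\out}(t)),\label{bc}
\end{gather}
with $u(t,x)\in\R^{n}$. We always assume the following. The maps $A$, $B$ and $G$ are of class $C^{p}$ for $u$ near $0$, with $B(0,x)=0$ and $G(0)=0$. The matrix $A(0,x)=\Lambda(x)$ is diagonal, and for every $x$ its diagonal entries $\Lambda_{i}(x)$ are nonzero and pairwise distinct.

In \eqref{bc} we use the following notation. We set $(x_{i}^{\inn},x_{i}^{\out})=(0,L)$ if $\Lambda_{i}>0$, and $(x_{i}^{\inn},x_{i}^{\out})=(L,0)$ otherwise. For a vector function $v$, we write $v^{\inn}=(v_{i}(x_{i}^{\inn}))_{i}$ and $v^{\out}=(v_{i}(x_{i}^{\out}))_{i}$. With $M(x)=\partial_{u}B(0,x)$ and $K=G'(0)$, the linearized system is
\begin{equation}
\partial_{t}v+\Lambda\partial_{x}v+Mv=0,\qquad v^{\inn}=Kv^{\out}.\label{lin}
\end{equation}

For a vector, $|\cdot|$ is the max norm, and $|v|_{k}=\sum_{l\leq k}\sup_{x}|\partial_{x}^{l}v|$. For a matrix, $|K|$ is the matrix with entries $|K_{ij}|$, and $\rho$ is the spectral radius. Inequalities between vectors are meant componentwise.

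An initial condition $u^{0}\in C^{p}$ is \emph{compatible} if \eqref{bc} and its first $p$ time derivatives hold at $t=0$, these derivatives being computed from \eqref{sys}. Functions with compact support in $(0,L)$ are compatible. We use the classical well-posedness theorem of \cite{LiYu}, in the form recalled in \cite[Theorem 2.1 and Remark 2.1]{BCH}.

\begin{thm}\label{wp}
For every $T>0$ there are $\delta_{T},C_{T}>0$ such that each compatible $u^{0}$ with $|u^{0}|_{p}\leq\delta_{T}$ generates a unique solution $u\in C^{p}([0,T]\times[0,L])$ of \eqref{sys}--\eqref{bc}. This solution satisfies $|u(t)|_{p}\leq C_{T}|u^{0}|_{p}$ on $[0,T]$.
\end{thm}

\begin{defn}
The system is \emph{stable} in the $C^{p}$ norm if for every $\eps>0$ there is $\delta>0$ such that all compatible data with $|u^{0}|_{p}\leq\delta$ generate global solutions with $|u(t)|_{p}\leq\eps$. Otherwise it is \emph{unstable}. It is \emph{exponentially stable with rate} $\gamma>0$ if, for some $\delta,C>0$, all compatible data with $|u^{0}|_{p}\leq\delta$ generate global solutions with $|u(t)|_{p}\leq Ce^{-\gamma t}|u^{0}|_{p}$.
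\end{defn}

\section{Context and previous results}

\paragraph{Systems without source term}
When $B=0$, exponential stability in $C^{1}$ holds if
\begin{equation}
\rho_{\infty}(K):=\inf\{\|\Delta K\Delta^{-1}\|_{\infty}:\ \Delta\text{ diagonal and positive}\}=\rho(|K|)<1.\label{rhoinf}
\end{equation}
This was proved along characteristics in \cite{GL,Qin,Li} and with a Lyapunov function in \cite{CB}. A weaker condition is enough in $H^{2}$ \cite{CBA}. Coron and Nguyen \cite{CN} showed that the constant $1$ in \eqref{rhoinf} cannot be increased. They built special $2\times2$ systems, with arithmetic conditions on the speeds and on $K$, that are stable in $H^{2}$ but not exponentially stable in $C^{1}$. In their examples the backward characteristics reach distinct points, where the slope of the data can be prescribed. We borrow this idea. Our task is to obtain such a separation for arbitrary $\Lambda$, $M$ and $K$.

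\paragraph{Systems with a source term}
Hayat \cite[Theorem 3.1]{H} proves exponential stability in $C^{1}$ when there are positive functions $f_{i}$ and a positive diagonal matrix $\Delta$ such that
\begin{gather}
\Lambda_{i}f_{i}'\leq2M_{ii}f_{i}-2\sum_{j\neq i}|M_{ij}|\frac{f_{i}^{3/2}}{\sqrt{f_{j}}}\quad\text{on }[0,L],\label{Hint}\\
\|\Delta K\Delta^{-1}\|_{\infty}^{2}<\frac{\min_{i}f_{i}(x_{i}^{\out})/\Delta_{i}^{2}}{\max_{i}f_{i}(x_{i}^{\inn})/\Delta_{i}^{2}}.\label{Hbd}
\end{gather}
(See Remark \ref{square} about the square in \eqref{Hbd}.) These conditions are worked out for $2\times2$ systems in \cite{H22} and extended to input-to-state stability in \cite{BCH}. To our knowledge they are the best general conditions available in $C^{1}$. Small perturbations of linear systems that are stable in finite time are treated in \cite{KL}.

\paragraph{Spectral methods}
For linear hyperbolic systems the growth bound is determined by the spectrum \cite{NRL,Lic}. In quasilinear problems, linear decay is usually combined with a damping estimate that controls high derivatives by low ones \cite{MZ,FR}. In this way Faye and Rodrigues \cite{FR} deduce $H^{2}$ stability from spectral stability for constant states and Riemann shocks. They remove the off-diagonal source terms by a change of unknown, which B\"arlin \cite{Ba} also uses along characteristics for profiles on the real line. Our proof of sufficiency follows this scheme and uses the same change of unknown.

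\paragraph{Notations}
Let $\Phi_{s}(x)$ solve $\Lambda\Phi_{s}'+(M+s)\Phi_{s}=0$ with $\Phi_{s}(0)=\mathrm{Id}$. Write $v^{\inn}-Kv^{\out}=P_{0}v(0)+P_{L}v(L)$, where the $n\times2n$ matrix $(P_{0}\ P_{L})$ has rank $n$. The eigenvalues of \eqref{lin} are the zeros of
\[
\mathcal{D}(s)=\det\big(P_{0}+P_{L}\Phi_{s}(L)\big),\qquad s\in\mathbb{C}.
\]
The gain and the travel time along the $i$-th characteristic are
\[
g_{i}(x)=\exp\Big(-\int_{x_{i}^{\inn}}^{x}\frac{M_{ii}}{\Lambda_{i}}\Big),\qquad\tau_{i}(x)=\int_{x_{i}^{\inn}}^{x}\frac{1}{\Lambda_{i}}.
\]
We set $H=K\diag(g^{\out})$ and $\mathcal{T}=\diag(\tau^{\out})$, that is,
\[
H_{ij}=K_{ij}\exp\Big(-\int_{0}^{L}\frac{M_{jj}}{|\Lambda_{j}|}\Big),\qquad\mathcal{T}_{jj}=\int_{0}^{L}\frac{1}{|\Lambda_{j}|}.
\]
The two numbers mentioned in the Introduction, and their maximum, are
\begin{equation}
\begin{gathered}
\sigma_{0}=\sup\{\re s:\ \mathcal{D}(s)=0\},\qquad\sigma_{\infty}=\inf\{\omega\in\R:\ \rho(|H|e^{-\omega\mathcal{T}})<1\},\\
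\sigma=\max(\sigma_{0},\sigma_{\infty}).
\end{gathered}
\end{equation}
They may equal $-\infty$. The function $\omega\mapsto\rho(|H|e^{-\omega\mathcal{T}})$ either vanishes identically or decreases continuously and strictly from $+\infty$ to $0$. Hence $\sigma_{\infty}<0$ if and only if $\rho(|H|)<1$.

The nonlinearity will enter only through the $n$ numbers
\begin{equation}
c_{i}=\int_{0}^{L}\frac{\partial A_{ii}}{\partial u_{i}}(0,x)\,\frac{g_{i}(x)}{\Lambda_{i}(x)|\Lambda_{i}(x)|}\,dx.\label{ci}
\end{equation}
They are weighted averages of the usual coefficients of genuine nonlinearity.

Suppose that $\sigma_{\infty}>-\infty$, and draw an arrow $j\to i$ whenever $H_{ij}\neq0$. The spectral radius of a nonnegative matrix is attained on one of its irreducible blocks. Hence this graph has a strongly connected component $I$ such that the block $(|H|e^{-\sigma_{\infty}\mathcal{T}})_{I}$ has spectral radius $1$. We call such an $I$ a \emph{dominant class}. The block $H_{I}$ has no zero row, and we say that $I$ is \emph{cyclic} if each row of $H_{I}$ has exactly one nonzero entry.

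For a sequence $\bi=(i_{1},\dots,i_{k})$ in $I$, with $k\geq1$, set
\[
R(\bi)=\sum_{l=1}^{k}c_{i_{l}}\prod_{r=2}^{l}H_{i_{r}i_{r-1}},\qquad Y(\bi)=R(\bi)\,(H_{i_{1}j})_{j\in I}.
\]
We call $\bi$ a \emph{chain} if, for $2\leq l\leq k$, the only nonzero entry of row $i_{l}$ of $H_{I}$ is in column $i_{l-1}$. A single index is always a chain.

\begin{defn}
The system is \emph{nonresonant} if $\sigma_{\infty}=-\infty$, or if it has a cyclic dominant class, or if it has a dominant class such that
\begin{equation}
Y(\bi)\neq Y(\bi')\quad\text{for all chains }\bi,\bi'\text{ with }i_{1}\neq i_{1}'.\label{NR}
\end{equation}
\end{defn}

If every row of $H_{I}$ has at least two nonzero entries, \eqref{NR} simply says that the rows $c_{i}(H_{ij})_{j\in I}$, $i\in I$, are pairwise distinct. If every row of $K$ has at most one nonzero entry, the system is nonresonant whatever its nonlinearity. This covers all $2\times2$ systems with speeds of opposite signs and local boundary conditions.

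\section{Main results}

\begin{thm}\label{T1}
Assume that the following two properties hold.
\begin{enumerate}
\item (Spectral condition) $\mathcal{D}(s)\neq0$ whenever $\re s\geq0$.
\item (Boundary condition) $\rho(|H|)<1$.
\end{enumerate}
Then $\sigma<0$, and the system \eqref{sys}--\eqref{bc} is exponentially stable in the $C^{p}$ norm with every rate $\gamma\in(0,-\sigma)$.
\end{thm}

\begin{rmk}
The two conditions together are therefore equivalent to $\sigma<0$. We check in Section 5 that \eqref{Hint}--\eqref{Hbd} imply them. We also give an example where they hold for every $L$, while \eqref{Hint} has no solution for $L\geq\pi/2$.
\end{rmk}

The next theorem shows that the conditions and the rate are optimal.

\begin{thm}\label{T2}
Assume that the system \eqref{sys}--\eqref{bc} is nonresonant.
\begin{enumerate}
\item[(a)] It is exponentially stable in the $C^{p}$ norm if and only if the two conditions of Theorem \ref{T1} hold. In that case the supremum of its decay rates is $-\sigma$.
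\item[(b)] If $\sigma>0$, it is unstable in the $C^{p}$ norm.
\end{enumerate}
\end{thm}

Resonance is exceptional, whatever the linearized system.

\begin{thm}\label{T3}
For any $(\Lambda,M,K)$, the vectors $c\in\R^{n}$ for which the system is resonant lie in a finite union of proper subspaces. Consequently, any system \eqref{sys}--\eqref{bc} becomes nonresonant when $A$ is replaced by $A+\diag(\nu_{1}u_{1},\dots,\nu_{n}u_{n})$, for every $\nu\in\R^{n}$ outside finitely many affine hyperplanes.
\end{thm}

This replacement does not change \eqref{lin}. Thus \emph{all the systems with a given linearization are exponentially stable in the $C^{p}$ norm if and only if $\sigma<0$}, and no sufficient condition on $(\Lambda,M,K)$ can improve on Theorem \ref{T1}.

One might hope to replace nonresonance by genuine nonlinearity, or to treat the resonant systems by looking at higher order terms. Neither is possible.

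\begin{thm}\label{T4}
On $[0,1]$, consider the system
\begin{gather*}
\partial_{t}u_{1}+(1+u_{1})\partial_{x}u_{1}=0,\qquad\partial_{t}u_{2}-\mu(u_{2})\partial_{x}u_{2}=0,\\
u_{1}(t,0)=u_{2}(t,1)=u_{1}(t,1)-u_{2}(t,0),
\end{gather*}
with $\mu(0)=1$, for which $\sigma=\log2$. If $\mu(z)=1+z$, all small solutions vanish for $t\geq4$, and the system is exponentially stable in the $C^{p}$ norm. If $\mu(z)=1+z+e^{-1/z^{2}}$, it is unstable in the $C^{p}$ norm.
\end{thm}

Hence no criterion based on the Taylor series of $(A,B,G)$ at $u=0$ decides the stability of all systems.

\section{$C^{p}$ stability of $n\times n$ quasilinear hyperbolic systems}

We say that a solution has \emph{size} at most $\eps$ if $|u(t)|_{p}\leq\eps$ on its interval of definition. The number $\eps$ is always smaller than a constant that depends only on the system. The letter $C$ denotes constants that depend only on the system, and on $\omega$ when this parameter is present. Further dependence is shown by a subscript. We denote by $\varpi$ a nondecreasing function that depends only on the system and tends to $0$ at $0$. Both $C$ and $\varpi$ may change from line to line.

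For small $u$, let $\lambda_{i}(u,x)$ be the eigenvalue of $A(u,x)$ close to $\Lambda_{i}(x)$. Let $E(u,x)$ be the $C^{p}$ matrix of left eigenvectors with diagonal entries $1$. Then $EA=\diag(\lambda_{i})E$, $E(0,x)=\mathrm{Id}$, and $\partial_{u_{i}}\lambda_{i}(0,x)=\partial_{u_{i}}A_{ii}(0,x)$.

Given a solution $u$, we set $D_{i}=\partial_{t}+\lambda_{i}(u,x)\partial_{x}$. A function $y$ is \emph{regular along} $u$ if it is continuous and each $y_{i}$ is $C^{1}$ along the integral curves of $D_{i}$, which we call $i$-characteristics.

\subsection{Estimates along characteristics}

The first two lemmas are proved in the Appendix. The second one contains a transversality estimate of the type used by John \cite{J}.

\begin{lem}\label{eqs}
Let $u$ and $\bar u$ be solutions of size at most $\eps$. Let $1\leq k\leq p$ and $w=E(u,x)\partial_{t}^{k}u$. Then, for $0\leq l\leq k$,
\begin{equation}
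|\partial_{t}^{l}\partial_{x}^{k-l}u-(-\Lambda)^{l}\partial_{x}^{k}u|+|w-(-\Lambda)^{k}\partial_{x}^{k}u|\leq C|u(t)|_{k-1}.\label{tx}
\end{equation}
The function $w$ is regular along $u$, and
\begin{equation}
\begin{gathered}
|D_{i}w_{i}+(Mw)_{i}|\leq\varpi(\eps)\big(|w|+|u(t)|_{k-1}\big),\\
|w^{\inn}-Kw^{\out}|\leq\varpi(|u(t)|_{k-1})\,|u(t)|_{k}.
\end{gathered}\label{eqw}
\end{equation}
If $y=E(\bar u,x)(u-\bar u)$ and $\bar D_{i}$ is the operator associated with $\bar u$, then
\begin{equation}
|\bar D_{i}y_{i}+(My)_{i}|\leq\varpi(\eps)|y|,\qquad|y^{\inn}-Ky^{\out}|\leq\varpi(\eps)|y^{\out}|.\label{eqy}
\end{equation}
\end{lem}

\begin{lem}\label{transport}
Let $u$ be a solution of size at most $\eps$ on $[0,T]$, and let $b\geq0$. Let $y$ be regular along $u$, with $|D_{i}y_{i}|\leq C|y|+b$ for all $i$ and $|y^{\inn}|\leq C|y^{\out}|+b$. Then
\begin{equation}
\sup_{t\leq T}|y(t)|_{0}\leq C_{T}\big(|y(0)|_{0}+b\big).\label{sup}
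\end{equation}
Moreover, along every $i$-characteristic $a$ and for every $j\neq i$,
\begin{equation}
\int_{a}|y_{j}|\,dt\leq C_{T}\big(\|y(0)\|_{L^{1}}+b\big).\label{cross}
\end{equation}
\end{lem}

The constants in the next two statements do not depend on $T$.

\begin{lem}\label{barrier}
Let $\omega>\sigma_{\infty}$. There are $\eps,C>0$ with the following property. Let $u$ be a solution of size at most $\eps$ on $[0,T]$, let $b>0$, and let $z$ be regular along $u$ with
\[
|z(0)|_{0}\leq b,\qquad|D_{i}z_{i}+M_{ii}z_{i}|\leq be^{\omega t},\qquad|z^{\inn}-Kz^{\out}|\leq be^{\omega t}.
\]
Then $|z(t)|_{0}\leq Cbe^{\omega t}$ on $[0,T]$.
\end{lem}

\begin{proof}
Choose $\omega'\in(\sigma_{\infty},\omega)$ and set $Q=|H|e^{-\omega'\mathcal{T}}$. Since $\rho(Q)<1$, we can define $\xi=\sum_{k\geq0}Q^{k}\mathbf{1}$, where $\mathbf{1}=(1,\dots,1)^{T}$. The positive functions $\varphi_{i}=\xi_{i}g_{i}e^{-\omega'\tau_{i}}$ satisfy
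\[
\Lambda_{i}\varphi_{i}'+(M_{ii}+\omega')\varphi_{i}=0,\qquad\varphi^{\inn}-|K|\varphi^{\out}=\mathbf{1}.
\]
Let $Z=C_{0}be^{\omega t}\varphi$. For $\eps$ small and $C_{0}$ large, we have $Z_{i}(0,\cdot)>b$, $Z^{\inn}>|K|Z^{\out}+be^{\omega t}\mathbf{1}$, and
\[
D_{i}Z_{i}+M_{ii}Z_{i}=C_{0}be^{\omega t}\big((\omega-\omega')\varphi_{i}+(\lambda_{i}-\Lambda_{i})\varphi_{i}'\big)>be^{\omega t}.
\]
Suppose that there is a first time $t_{0}>0$ at which $|z_{i}|=Z_{i}$ for some $i$, at some point $x_{0}$. The boundary inequalities exclude $x_{0}=x_{i}^{\inn}$. We can therefore follow the $i$-characteristic backward from $(t_{0},x_{0})$, and this gives $D_{i}(Z_{i}-|z_{i}|)\leq0$ at that point. This contradicts $(D_{i}+M_{ii})(Z_{i}-|z_{i}|)>0$.
\end{proof}

\begin{prop}\label{damping}
Let $\omega>\sigma_{\infty}$. There are $\eps,C>0$ such that every solution of size at most $\eps$ on $[0,T]$ satisfies
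\begin{equation}
N_{p}\leq C\big(|u^{0}|_{p}+N_{0}\big),\qquad\text{where }N_{k}=\sup_{t\leq T}e^{-\omega t}|u(t)|_{k}.\label{damp}
\end{equation}
With $p=1$, the same estimate holds for all $C^{1}$ solutions of \eqref{lin}.
\end{prop}

\begin{proof}
Let $\theta>0$. Since the speeds are distinct, we can choose $q_{ij}\in C^{1}([0,L])$ with $|q_{ij}(1-\Lambda_{i}/\Lambda_{j})-M_{ij}|\leq\theta$ for $j\neq i$. Let $1\leq k\leq p$, let $w=E\partial_{t}^{k}u$, and set
\[
z_{i}=w_{i}+\sum_{j\neq i}q_{ij}\,\partial_{t}^{k-1}u_{j}.
\]
By \eqref{tx}, $D_{i}\partial_{t}^{k-1}u_{j}=(1-\Lambda_{i}/\Lambda_{j})w_{j}+O(|u(t)|_{k-1})$. The added terms thus cancel the off-diagonal terms in \eqref{eqw}, and
\[
|D_{i}z_{i}+M_{ii}z_{i}|+|z^{\inn}-Kz^{\out}|\leq\big(C\theta+\varpi(\eps)\big)|u(t)|_{k}+C_{\theta}|u(t)|_{k-1}.
\]
By \eqref{tx} again, $|z(0)|_{0}\leq C|u^{0}|_{k}+C_{\theta}N_{k-1}$ and $|u(t)|_{k}\leq C|z(t)|_{0}+C_{\theta}|u(t)|_{k-1}$. Lemma \ref{barrier} now gives
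\[
N_{k}\leq C|u^{0}|_{k}+C_{\theta}N_{k-1}+C\big(\theta+\varpi(\eps)\big)N_{k}.
\]
We choose $\theta$ and $\eps$ small enough to absorb the last term, and we conclude by induction on $k$.

For a solution $v$ of \eqref{lin}, the function $w=\partial_{t}v$ solves the same system along the characteristics of $\Lambda$. The proof then applies with $\varpi=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

The method of characteristics shows that \eqref{lin} defines a strongly continuous semigroup $S(t)$ on $X=\{v\in C^{0}:\ v^{\inn}=Kv^{\out}\}$. Its generator $\mathcal{A}v=-\Lambda v'-Mv$ has domain $X_{1}=\{v\in C^{1}\cap X:\ \mathcal{A}v\in X\}$, and the graph norm is equivalent to $|\cdot|_{1}$. Data in $X_{1}$ generate $C^{1}$ solutions. We complexify these spaces when discussing spectra.

We shall use Nussbaum's formula \cite{Nu}. Let $S$ be a bounded operator, and let $d_{k}$ be the infimum of the numbers $d$ such that the image of the unit ball under $S^{k}$ can be covered by finitely many sets of diameter at most $d$. Then the spectrum of $S$ in $\{|z|>\lim d_{k}^{1/k}\}$ consists of isolated eigenvalues of finite algebraic multiplicity. The following use of this formula goes back to Hennion \cite{He}.

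\begin{lem}\label{linear}
For every $\omega>\sigma_{\infty}$, the spectrum of $S(1)$ in $\{|z|\geq e^{\omega}\}$ consists of finitely many eigenvalues of finite multiplicity, each of the form $e^{s}$ with $\mathcal{D}(s)=0$. Moreover, $\mathcal{D}$ has finitely many zeros with $\re s\geq\omega$. For every $\omega>\sigma$, we have $\|S(t)\|\leq Ce^{\omega t}$.
\end{lem}

\begin{proof}
Let $\omega>\sigma_{\infty}$. By Proposition \ref{damping}, $|S(k)v|_{1}\leq Ce^{\omega k}|v|_{1}+C_{k}|v|_{0}$ for $v\in X_{1}$. By Ascoli's theorem, the unit ball of $X_{1}$ is a finite union of sets of arbitrarily small diameter for $|\cdot|_{0}$. Hence $d_{k}\leq2Ce^{\omega k}$ for the operator $S(1)$ on $X_{1}$, and so $\lim d_{k}^{1/k}\leq e^{\sigma_{\infty}}$. A resolvent of $\mathcal{A}$ conjugates this operator to $S(1)$ on $X$. The part of the spectrum in $\{|z|\geq e^{\omega}\}$ therefore has a finite-dimensional spectral subspace.

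This subspace is invariant under $S(t)$, which acts on it as a matrix exponential. The corresponding eigenvalues of $S(1)$ are thus exponentials of eigenvalues of $\mathcal{A}$, that is, of zeros of $\mathcal{D}$. Conversely, the subspace contains every eigenfunction of $\mathcal{A}$ with $\re s\geq\omega$, so there are finitely many such eigenvalues. Finally, the spectral radius of $S(1)$ is at most $e^{\sigma}$, which gives the last claim.
\end{proof}

We now compare the nonlinear flow with $S(t)$. Let $\Pi:C^{0}\to X$ be the projection that subtracts from $v_{i}$ the affine function equal to $(v^{\inn}-Kv^{\out})_{i}$ at $x_{i}^{\inn}$ and to $0$ at $x_{i}^{\out}$. A solution $u$ of size at most $\eps$ satisfies
\[
|\partial_{t}u+\Lambda\partial_{x}u+Mu|+|u^{\inn}-Ku^{\out}|\leq\varpi(\eps)|u(t)|_{0},
\]
because $|(A-\Lambda)\partial_{x}u|\leq C\eps|u|$. We apply \eqref{sup}, along the zero solution, first to $u$ and then to $u-S(t)\Pi u^{0}$. This gives
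\begin{equation}
|u(t)|_{0}\leq C_{T}|u^{0}|_{0},\qquad|u(t)-S(t)\Pi u^{0}|_{0}\leq C_{T}\varpi(\eps)|u^{0}|_{0}\qquad(t\leq T).\label{compare}
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
The boundary condition gives $\sigma_{\infty}<0$. The spectral condition and Lemma \ref{linear} then give $\sigma_{0}<0$. Let $\omega=-\gamma\in(\sigma,0)$.

By Lemma \ref{linear} there is $T_{1}$ with $\|S(T_{1})\Pi\|\leq e^{\omega T_{1}}/2$. If $\eps$ is small, \eqref{compare} shows that solutions of size at most $\eps$ satisfy $|u(t+T_{1})|_{0}\leq e^{\omega T_{1}}|u(t)|_{0}$. Hence $N_{0}\leq C|u^{0}|_{0}$, and \eqref{damp} yields
\[
|u(t)|_{p}\leq Ce^{\omega t}|u^{0}|_{p}
\]
on any interval $[0,T]$ on which the size is at most $\eps$. The constant does not depend on $T$. If $|u^{0}|_{p}$ is small enough, Theorem \ref{wp} therefore extends the solution by one unit of time again and again, with size at most $\eps$.
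\end{proof}

\subsection{Separation of the backward characteristics}

In this subsection $I$ is a dominant class and $T>0$ is fixed. Solutions are defined on $[0,T+1]$ and have size at most $\eps$. We extend them to $t<0$ by $u(t,x)=u^{0}(x)$.

An \emph{arc} $a$ of type $i=i(a)$ is the graph of a solution $t_{a}(x)$, $x\in[0,L]$, of $dt/dx=1/\lambda_{i}(u(t,x),x)$. It \emph{enters} at time $t_{a}(x_{i}^{\inn})$ and \emph{exits} at time $t_{a}(x_{i}^{\out})$. Exactly one arc of type $i$ exits at a given time $t$, and we denote its entry time by $\Theta_{i}(t)$. The map $\Theta_{i}$ is continuous and strictly increasing, and $t-\Theta_{i}(t)\geq1/C$.

If $a$ is an arc of $\bar u$ and $\tilde a$ is an arc of $u$ of the same type $i$, Gronwall's lemma gives
\begin{equation}
\sup_{x}|t_{\tilde a}-t_{a}|\leq C\Big(|t_{\tilde a}-t_{a}|(x_{i}^{\out})+\int_{0}^{L}|u-\bar u|(t_{a}(x),x)\,dx\Big).\label{shift}
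\end{equation}

Let $t_{*}\in(T,T+1)$. For a word $\bi=(i_{1},\dots,i_{k})$ in $\{1,\dots,n\}$, set
\[
t_{\bi}=\Theta_{i_{k}}\circ\dots\circ\Theta_{i_{1}}(t_{*}),\qquad t_{\emptyset}=t_{*}.
\]
There is an integer $N$, depending only on $T$ and the system, such that $t_{\bi}<0$ when $k\geq N$. The positive numbers $t_{\bi}$ are the \emph{nodes}. The \emph{arcs of the pair} $(u,t_{*})$ are the arcs that exit at a node, and their number is at most $C_{T}$.

The pair is \emph{proper} if no $t_{\bi}$ is zero. In that case each of its arcs either enters at a node or crosses the line $t=0$ at a point $x_{a}\in(0,L)$. An arc of the second kind is called \emph{initial}, and $x_{a}$ is its \emph{foot}. Distinct initial arcs of the same type have distinct feet.

For a proper pair we define a graph $\Gamma$. Its vertices are the nodes $t_{\bi}$ for which $\bi$ is a word in $I$. Its edges are the non-initial arcs with type in $I$ that exit at a vertex, and each edge is directed from its entry time to its exit time. A \emph{cycle} is a cycle of the underlying undirected graph. Two parallel edges count as a cycle.

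\begin{lem}\label{sep}
For all $T,\delta>0$ there is a proper pair $(\bar u,t_{*})$ with $\bar u^{0}\in C_{c}^{\infty}((0,L))$ and $|\bar u^{0}|_{p}<\delta$. If $I$ satisfies \eqref{NR}, the pair can be chosen so that $\Gamma$ has no cycle.
\end{lem}

\begin{proof}
We may take $\delta$ as small as we wish in terms of $T$. By Theorem \ref{wp}, we can then take $\eps=C_{T}\delta$.

\emph{Step 1: choice of the pair.} Consider all $u^{0}\in C_{c}^{\infty}((0,L))$ with $|u^{0}|_{p}<\delta$ and all $t_{*}\in(T,T+1)$. By \eqref{eqy}, \eqref{sup} and \eqref{shift}, the numbers $t_{\bi}$ depend continuously on $(u^{0},t_{*})$. Choose $(\bar u^{0},t_{*})$ so that the set
\[
\{0\}\cup\{t_{\bi}:\ \bi\text{ of length at most }N\}
\]
has the largest possible cardinality. Distinct values remain distinct under small perturbations. By maximality, equal values therefore remain equal. Since each $t_{\bi}$ is strictly increasing in $t_{*}$, the pair is proper.

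Suppose that $\Gamma$ has a cycle. Choose a cycle $\mathcal{C}$ whose latest vertex $t_{+}$ is as early as possible. Then the subgraph $\Gamma_{-}$ spanned by the vertices earlier than $t_{+}$ is a forest. Going round $\mathcal{C}$, we obtain
\begin{equation}
\sum_{a\in\mathcal{C}}\varsigma_{a}\,d_{a}=0,\label{loop}
\end{equation}
where $d_{a}$ is the duration of $a$, and $\varsigma_{a}=\pm1$ records the direction in which $a$ is traversed. Since coincidences persist, \eqref{loop} also holds for the corresponding arcs of every nearby solution. We shall test this identity with a narrow pulse.

\emph{Step 2: effect of a pulse.} Let $a_{*}$ be an initial arc of $(\bar u,t_{*})$, with type $m\in I$ and foot $x_{*}$. Fix $\chi\in C_{c}^{\infty}((-1,1))$ with $\chi(0)=1$, and let
\[
u^{0}=\bar u^{0}+r\,g_{m}(x_{*})\,\chi\big((x-x_{*})/\eta\big)\,\mathbf{e}_{m},
\]
where $\mathbf{e}_{m}$ is the $m$-th basis vector. We take $\eta$ so small that the pulse is supported in $(0,L)$ and meets no other foot of type $m$. We then take $r>0$ so small that \eqref{loop} persists. We write $\approx$ for equality up to an error $C_{T}(\varpi(\eps)+\eta)$.

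Let $y=E(\bar u,x)(u-\bar u)/r$. By \eqref{eqy} and Lemma \ref{transport}, we have $|y|\leq C_{T}$, and $\int_{a}|y_{j}|\,dt\leq C_{T}\eta$ for $j\neq i(a)$. Integrating \eqref{eqy} along an arc $a$ of $(\bar u,t_{*})$ of type $i$, we get
\[
y_{i}\approx\alpha_{a}\,g_{i}(x)\quad\text{on }a\cap\{t\geq0\}.
\]
Here $\alpha_{a_{*}}=1$, and $\alpha_{a}=0$ for the other initial arcs. For a non-initial arc,
\begin{equation}
\alpha_{a}=\sum_{a'}H_{i(a)i(a')}\,\alpha_{a'},\label{alpha}
\end{equation}
where the sum runs over the $n$ arcs that exit when $a$ enters.

Let $a$ be a non-initial arc of type $i$, and let $\tilde a$ be the corresponding arc of $u$. By \eqref{shift}, $|t_{\tilde a}-t_{a}|\leq C_{T}r$. Since $|\partial_{t}u|\leq C\eps$, it follows that
\[
\frac{u(t_{\tilde a}(x),x)-\bar u(t_{a}(x),x)}{r}\approx y(t_{a}(x),x).
\]
The duration of an arc is $\int_{0}^{L}dx/|\lambda_{i}|$. With \eqref{ci}, we obtain
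\[
\frac{d_{\tilde a}-d_{a}}{r}\approx-\int_{0}^{L}\frac{\partial_{u}\lambda_{i}(0,x)\cdot y(t_{a}(x),x)}{\Lambda_{i}|\Lambda_{i}|}\,dx\approx-c_{i}\alpha_{a}.
\]
Thus \eqref{loop} gives $\sum_{a\in\mathcal{C}}\varsigma_{a}c_{i(a)}\alpha_{a}\approx0$. Each $\alpha_{a}$ is a sum of at most $C_{T}$ products of at most $N$ entries of $H$. The left-hand side therefore belongs to a finite set that depends only on $T$ and the system. If $\delta$ and $\eta$ are small enough, we conclude that
\begin{equation}
\sum_{a\in\mathcal{C}}\varsigma_{a}\,c_{i(a)}\,\alpha_{a}=0.\label{exact}
\end{equation}

\emph{Step 3: sending the pulse to one vertex of the cycle.} Let $t\neq t_{+}$ be a vertex of $\mathcal{C}$. Let $a_{0}\notin\mathcal{C}$ be an arc of type $j\in I$ that exits at $t$. Since $H_{I}$ has no zero row, we can go backward from $a_{0}$, through nonzero entries of $H_{I}$, until we reach an initial arc. We take this arc as $a_{*}$. Let $W\neq0$ be the product of the entries met on the way, with $W=1$ if $a_{0}$ is itself initial.

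By \eqref{alpha}, for $a\in\mathcal{C}$ the number $\alpha_{a}$ is a sum of products of entries of $H$ over the sequences of consecutive arcs that lead from $a_{*}$ to $a$. Since $I$ is a strongly connected component, a nonzero product involves only types in $I$. It therefore comes from a directed path in $\Gamma_{-}$ from the exit time of $a_{*}$ to the entry time of $a$.

Now go from $a_{*}$ to $t$ through $a_{0}$, and continue inside $\mathcal{C}\setminus\{t_{+}\}$ to the entry time of $a$. This walk never backtracks, because $a_{0}\notin\mathcal{C}$. It is thus the only path between these two vertices in the forest $\Gamma_{-}$. Consequently,
\[
\alpha_{a}=W\,H_{i(a_{1})j}H_{i(a_{2})i(a_{1})}\cdots H_{i(a_{l})i(a_{l-1})}
\]
if $\mathcal{C}$ contains a directed path $a_{1},\dots,a_{l}=a$ starting at $t$, and $\alpha_{a}=0$ otherwise.

\emph{Step 4: conclusion.} Call \emph{run} a maximal directed path in $\mathcal{C}$. The sign $\varsigma_{a}$ is constant on a run. Consider a run with types $\bi=(i_{1},\dots,i_{k})$. For $2\leq l\leq k$, apply Step 3 at the entry time of its $l$-th arc, with any $j\in I\setminus\{i_{l-1}\}$. Then \eqref{exact} becomes
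\begin{equation}
R(i_{l},\dots,i_{k})\,H_{i_{l}j}=0.\label{side}
\end{equation}
Let $\pi$ be the longest prefix of $\bi$ that is a chain. If $\pi=(i_{1},\dots,i_{l-1})$ with $l\leq k$, then row $i_{l}$ of $H_{I}$ has a nonzero entry outside column $i_{l-1}$. By \eqref{side}, $R(i_{l},\dots,i_{k})=0$. In all cases, therefore, $R(\bi)=R(\pi)$ and $Y(\bi)=Y(\pi)$.

Two runs start at the earliest vertex of $\mathcal{C}$. They have opposite signs, and their types $\bi$ and $\bi'$ satisfy $i_{1}\neq i_{1}'$. No arc of $\mathcal{C}$ exits at this vertex, so Step 3 applies there with every $j\in I$. Now \eqref{exact} reads $R(\bi)H_{i_{1}j}=R(\bi')H_{i_{1}'j}$ for all $j\in I$. Hence $Y(\pi)=Y(\pi')$ for two chains with different first indices, which contradicts \eqref{NR}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

We first turn the separation of characteristics into growth.

\begin{prop}\label{growth}
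Let $I$ be a dominant class. Assume either that $I$ is cyclic, or that for all $T,\delta>0$ the pair in Lemma \ref{sep} can be chosen so that $\Gamma$ has no cycle. Then there is $\kappa>0$ with the following property. Let $0<\delta\leq\eps$ be such that all compatible data with $|u^{0}|_{p}\leq\delta$ generate global solutions of size at most $\eps$. Then, for every $T>0$, one of these solutions satisfies
\begin{equation}
\sup_{T\leq t\leq T+1}|u(t)|_{p}\geq\kappa\,\delta\,e^{(\sigma_{\infty}-\varpi(\eps))T}.\label{lower}
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the data.} Fix $i_{0}\in I$. Take a pair $(\bar u,t_{*})$ as in the assumption, with $|\bar u^{0}|_{p}\leq\delta/2$. A word $\bi=(i_{1},\dots,i_{k})$ is \emph{terminal} if $t_{\bi}<0<t_{(i_{1},\dots,i_{k-1})}$. Its last arc is then initial, and we denote its foot by $x_{\bi}$.

Let $\mathcal{W}$ be the set of terminal words in $I$ such that
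\[
K_{\bi}:=K_{i_{0}i_{1}}K_{i_{1}i_{2}}\cdots K_{i_{k-1}i_{k}}\neq0.
\]
The pairs $(i_{k},x_{\bi})$, $\bi\in\mathcal{W}$, are distinct. Indeed, if $I$ is cyclic, then $\mathcal{W}$ has one element. If $\Gamma$ has no cycle, distinct words in $I$ cannot lead to the same vertex.

Fix $\chi\in C_{c}^{\infty}((-1,1))$ with $\chi(z)=z^{p}/p!$ for $|z|\leq1/2$, and set
\[
u^{0}=\bar u^{0}+\kappa_{1}\delta\sum_{\bi\in\mathcal{W}}\frac{\operatorname{sgn}K_{\bi}}{(-\Lambda_{i_{k}}(x_{\bi}))^{p}}\;\eta^{p}\chi\Big(\frac{x-x_{\bi}}{\eta}\Big)\mathbf{e}_{i_{k}}.
\]
For small $\eta$, the pulses are supported in $(0,L)$, and those placed in the same component have disjoint supports. Hence $|u^{0}|_{p}\leq\delta$ for a suitable $\kappa_{1}>0$ that depends only on the system. Since $\chi(0)=0$, the difference $u^{0}-\bar u^{0}$ also vanishes at every foot of $(\bar u,t_{*})$ when $\eta$ is small.

\emph{Step 2: the feet hardly move.} Let $y=E(\bar u,x)(u-\bar u)$. Then $\|y(0)\|_{L^{1}}\leq C_{T}\eta^{2}$. By \eqref{cross}, $\int_{a}|y_{j}|\,dt\leq C_{T}\eta^{2}$ on every arc $a$ of $(\bar u,t_{*})$, for $j\neq i(a)$. The component $y_{i(a)}$ vanishes at the foot of each initial arc. We integrate \eqref{eqy} along the arcs, in increasing order of their exit times, and obtain $|y_{i(a)}|\leq C_{T}\eta^{2}$ on all of them.

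By \eqref{shift}, the arcs of $(u,t_{*})$ are therefore within $C_{T}\eta^{2}$ of those of $(\bar u,t_{*})$. For small $\eta$, the two pairs have the same terminal words, and the new feet satisfy $|\tilde x_{\bi}-x_{\bi}|\leq\eta/2$.

\emph{Step 3: the waves add up.} Keep $T$, $\eps$ and $\delta$ fixed. Take a sequence of pairs with $|\bar u^{0}|_{p}\to0$. For each of them choose $\eta$ small enough for Steps 1 and 2, and in such a way that $\eta\to0$. The symbol $o(1)$ refers to this sequence.

We have $|u^{0}|_{p-1}=o(1)$. By \eqref{compare} and the interpolation inequality $|v|_{p-1}\leq C|v|_{0}^{1/p}|v|_{p}^{1-1/p}$, it follows that $\sup_{t\leq T+1}|u(t)|_{p-1}=o(1)$. Let $w=E(u,x)\partial_{t}^{p}u$. By \eqref{tx}, we have $\|w(0)\|_{L^{1}}=o(1)$ and
\begin{equation}
w_{i_{k}}(0,\tilde x_{\bi})=\kappa_{1}\delta\operatorname{sgn}K_{\bi}+o(1)\quad(\bi\in\mathcal{W}),\qquad|w_{j}(0)|_{0}=o(1)\quad(j\notin I).\label{w0}
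\end{equation}

By \eqref{eqw} and \eqref{cross}, we have $w^{\inn}=Kw^{\out}+o(1)$. Moreover, along the part in $t\geq0$ of an arc $a$ of $u$ of type $i$,
\[
D_{i}w_{i}+M_{ii}w_{i}=\beta_{1}w_{i}+\beta_{2},\qquad|\beta_{1}|\leq\varpi(\eps),\qquad\int_{a}|\beta_{2}|\,dt=o(1).
\]
Up to $o(1)$, the value of $w_{i}$ is thus multiplied along this part by the positive factor $F_{a}=\exp\int_{a}(\beta_{1}-M_{ii})\,dt$.

We now expand $w_{i_{0}}^{\inn}(t_{*})$ backward in time as a sum over the terminal words. By \eqref{w0}, the words that end outside $I$ contribute $o(1)$. Those that end in $I$ and have $K_{\bi}\neq0$ belong to $\mathcal{W}$. Hence
\begin{equation}
w_{i_{0}}^{\inn}(t_{*})=\kappa_{1}\delta\sum_{\bi\in\mathcal{W}}|K_{\bi}|\prod_{a\text{ along }\bi}F_{a}+o(1).\label{sum}
\end{equation}

Let $\xi>0$ be a Perron eigenvector of $(|H|e^{-\sigma_{\infty}\mathcal{T}})_{I}$, and set $\varphi_{i}=\xi_{i}g_{i}e^{-\sigma_{\infty}\tau_{i}}$ for $i\in I$. Then the matrix
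\[
Q_{ij}=|K_{ij}|\varphi_{j}^{\out}/\varphi_{i}^{\inn},\qquad i,j\in I,
\]
is stochastic. Since $D_{i}\log\varphi_{i}=-M_{ii}-\sigma_{\infty}+O(\eps)$, a piece of arc of duration $d$ that starts at the abscissa $x$ satisfies
\[
F_{a}\geq e^{(\sigma_{\infty}-\varpi(\eps))d}\,\varphi_{i}^{\out}/\varphi_{i}(x).
\]
The durations along a word add up to $t_{*}$. The term of index $\bi$ in the sum \eqref{sum} is therefore at least
\[
e^{(\sigma_{\infty}-\varpi(\eps))t_{*}}\,\frac{\varphi_{i_{0}}^{\inn}}{\varphi_{i_{k}}(\tilde x_{\bi})}\,Q_{i_{0}i_{1}}\cdots Q_{i_{k-1}i_{k}}.
\]
Every infinite word in $I$ has exactly one terminal prefix, and this prefix has length at most $N$. Since $Q$ is stochastic, the products $Q_{i_{0}i_{1}}\cdots Q_{i_{k-1}i_{k}}$ add up to $1$ over $\mathcal{W}$. We conclude that
\[
w_{i_{0}}^{\inn}(t_{*})\geq C^{-1}\delta e^{(\sigma_{\infty}-\varpi(\eps))T}+o(1).
\]
As $|w(t_{*})|_{0}\leq C|u(t_{*})|_{p}$, this proves \eqref{lower}.
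\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{The exponent $\sigma_{\infty}$.} Suppose that $\sigma_{\infty}>-\infty$. By nonresonance and Lemma \ref{sep}, Proposition \ref{growth} applies. If the system is stable, every small $\eps$ admits a suitable $\delta$, and the left-hand side of \eqref{lower} is at most $\eps$. Letting $T\to\infty$ and then $\eps\to0$, we obtain $\sigma_{\infty}\leq0$. If the system is exponentially stable with rate $\gamma$, the left-hand side is at most $C\delta e^{-\gamma T}$ for small $\delta$, and we obtain $\sigma_{\infty}\leq-\gamma$.

\emph{The exponent $\sigma_{0}$.} Let $\mathcal{D}(s)=0$. Choose a row vector $\zeta\neq0$ with $\zeta(P_{0}+P_{L}\Phi_{s}(L))=0$, and set $\psi=\zeta P_{0}\Phi_{s}^{-1}$. Then
\[
\psi'=\psi\Lambda^{-1}(M+s),\qquad\psi(0)=\zeta P_{0},\qquad\psi(L)=-\zeta P_{L}.
\]
In particular $\psi\not\equiv0$. An integration by parts shows that the functional $\ell(v)=\int_{0}^{L}\psi\Lambda^{-1}v\,dx$ satisfies $\ell(\mathcal{A}v)=s\ell(v)$ on $X_{1}$. Choose a real $v^{0}\in C_{c}^{\infty}((0,L))$ with $\ell(v^{0})\neq0$. Then
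\begin{equation}
|S(t)v^{0}|_{0}\geq C^{-1}|\ell(v^{0})|\,e^{t\re s}.\label{mode}
\end{equation}
Let $u$ be the solution with data $rv^{0}$. By Theorem \ref{wp} and \eqref{compare}, $u(t)/r\to S(t)v^{0}$ in $C^{0}$ as $r\to0$, for each $t$. Exponential stability with rate $\gamma$ therefore forces $\re s\leq-\gamma$, and so $\sigma_{0}\leq-\gamma$. Together with Theorem \ref{T1}, this proves (a).

\emph{Instability.} It remains to show that the system cannot be stable when $\sigma_{\infty}\leq0<\sigma_{0}$. Take $s$ and $v^{0}$ as above, with $\re s>0$. By Lemma \ref{linear}, there is $\omega\in(0,\re s)$ such that $S(1)$ has no spectrum on the circle $|z|=e^{\omega}$. Hence $X=X_{+}\oplus X_{-}$, where $X_{\pm}$ are invariant and carry equivalent norms such that
\[
\|S(1)v\|\geq\varrho_{+}\|v\|\ \text{ on }X_{+},\qquad\|S(1)v\|\leq\varrho_{-}\|v\|\ \text{ on }X_{-},\qquad\varrho_{-}<e^{\omega}<\varrho_{+}.
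\]
By \eqref{mode}, $v^{0}\notin X_{-}$. After rescaling the norm of $X_{+}$, we may assume that $\|v^{0}_{+}\|\geq\|v^{0}_{-}\|$. We set $\|v\|=\max(\|v_{+}\|,\|v_{-}\|)$, and we fix $\theta>0$ with $\varrho_{-}+\theta\leq e^{\omega}\leq\varrho_{+}-\theta$.

Suppose that the system is stable. For any $\eps>0$, the solution with data $rv^{0}$ has size at most $\eps$ for all time if $r>0$ is small. Let $v^{k}=\Pi u(k)/r$. We have $|u(k)-\Pi u(k)|_{0}\leq\varpi(\eps)|u(k)|_{0}$, so \eqref{compare} gives $\|v^{k+1}-S(1)v^{k}\|\leq\theta\|v^{k}\|$ for small $\eps$. If $\|v^{k}_{+}\|\geq\|v^{k}_{-}\|$, then
\[
\|v^{k+1}_{+}\|\geq e^{\omega}\|v^{k}\|\geq\|v^{k+1}_{-}\|.
\]
By induction $\|v^{k}\|\geq e^{\omega k}\|v^{0}\|$, which contradicts the boundedness of $u$. This proves (b).
\end{proof}

\subsection{Proofs of Theorems \ref{T3} and \ref{T4}}

\begin{proof}[Proof of Theorem \ref{T3}]
We may assume that there is a dominant class $I$ and that it is not cyclic. Call a nonempty set $J\subset I$ \emph{closed} if each row of $H_{I}$ with index in $J$ has exactly one nonzero entry, and this entry lies in a column of $J$. No arrow enters a closed set from the rest of $I$. By strong connectivity, a closed set would be all of $I$, and $I$ would be cyclic. So there is no closed set.

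If a chain had $i_{l}=i_{l'}$ with $l<l'$, the set $\{i_{l+1},\dots,i_{l'}\}$ would be closed. Chains thus have distinct indices, and there are finitely many of them. For a chain $\bi$, the linear form $c\mapsto R(\bi)$ has nonzero coefficients exactly at the indices of $\bi$.

Let $\bi$ and $\bi'$ be chains with $i_{1}\neq i_{1}'$, and suppose that $Y(\bi)=Y(\bi')$ for all $c$. Since $H_{I}$ has no zero row, the two chains have the same set of indices $J$. Each element of $J$ occurs after the first position in at least one of the two chains. Hence $J$ is closed, which is impossible. Each equality $Y(\bi)=Y(\bi')$ therefore defines a proper subspace of $\R^{n}$.

Finally, adding $\diag(\nu_{i}u_{i})$ to $A$ adds $\nu_{i}\int_{0}^{L}g_{i}/(\Lambda_{i}|\Lambda_{i}|)\,dx$ to $c_{i}$, and this integral is not zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Here $H=K=\left(\begin{smallmatrix}1&-1\\1&-1\end{smallmatrix}\right)$, $\mathcal{T}=\mathrm{Id}$ and $I=\{1,2\}$. Thus $\sigma_{\infty}=\log2$, and there is no eigenvalue because $K$ is nilpotent. For both choices of $\mu$, we have $c_{1}=c_{2}=1$.

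Let $\mu(z)=1+z$. The functions $u_{1}(t,x)$ and $u_{2}(t,1-x)$ solve the same scalar equation with the same inflow data. For small solutions the crossing times are less than $2$, so these two functions agree for $t\geq2$. The inflow data then vanish for $t\geq2$, and $u=0$ for $t\geq4$. Theorem \ref{wp} gives exponential stability with any rate.

Now let $\mu(z)=1+z+e^{-1/z^{2}}$. By Proposition \ref{growth}, it is enough to show that the graph $\Gamma$ chosen in Step 1 of the proof of Lemma \ref{sep} has no cycle. That proof uses \eqref{NR} only in its last line, so we may use the cycle $\mathcal{C}$ and the identity \eqref{side}.

All the $c_{i}$ and $H_{ij}$ are nonzero. Taking $l=k$ in \eqref{side}, we see that every run consists of one arc. The types therefore alternate along $\mathcal{C}$, and the exit times of its arcs form a periodic orbit of the increasing map $\Theta_{2}^{-1}\circ\Theta_{1}$. Such an orbit is a fixed point. Hence $\mathcal{C}$ consists of two arcs with the same entry time $t$ and the same duration.

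Each $u_{i}$ is constant along the $i$-characteristics, and both components enter with the same value $z=\bar u_{1}(t,0)$. The equality of the durations gives $\mu(z)=1+z$, that is, $z=0$. Since the coincidence persists, the corresponding entry value $\tilde z$ also vanishes for all nearby solutions. On the other hand, the pulse of Step 3, applied at the vertex $t$, gives $(\tilde z-z)/r\approx WH_{1j}=\pm1$. This is a contradiction when $\delta$ and $\eta$ are small.
\end{proof}

\section{Further details}

We first check that Theorem \ref{T1} contains the stability result of \cite{H}.

\begin{prop}
The conditions \eqref{Hint}--\eqref{Hbd} imply the two conditions of Theorem \ref{T1}. The converse is false.
\end{prop}

\begin{proof}
Let $\varphi_{i}=f_{i}^{-1/2}$. Then \eqref{Hint} reads
\begin{equation}
\Lambda_{i}\varphi_{i}'+M_{ii}\varphi_{i}\geq\sum_{j\neq i}|M_{ij}|\varphi_{j}.\label{super}
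\end{equation}
Condition \eqref{Hbd} reads $\|\Delta K\Delta^{-1}\|_{\infty}\max_{i}\Delta_{i}\varphi_{i}^{\out}<\min_{i}\Delta_{i}\varphi_{i}^{\inn}$, which implies $|K|\varphi^{\out}<\varphi^{\inn}$. By \eqref{super}, $\varphi_{i}/g_{i}$ is nondecreasing from $x_{i}^{\inn}$ to $x_{i}^{\out}$. Hence $|H|\varphi^{\inn}<\varphi^{\inn}$, and $\rho(|H|)<1$.

Let $v$ be an eigenfunction with $\re s\geq0$, normalized by $\max_{i,x}|v_{i}|/\varphi_{i}=1$. The functions $h_{i}=\varphi_{i}-|v_{i}|$ satisfy $h^{\inn}>0$. By \eqref{super}, they also satisfy $\Lambda_{i}h_{i}'+M_{ii}h_{i}\geq0$ almost everywhere. They are therefore positive on $[0,L]$, which contradicts the normalization.

For the converse, consider any system with linearization
\begin{gather*}
\partial_{t}v_{1}+\partial_{x}v_{1}+v_{2}=0,\qquad\partial_{t}v_{2}-\partial_{x}v_{2}-v_{1}=0,\\
v_{1}(t,0)=k_{1}v_{2}(t,0),\qquad v_{2}(t,L)=k_{2}v_{1}(t,L),
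\end{gather*}
where $|k_{1}|,|k_{2}|<1$. Then $\rho(|H|)=|k_{1}k_{2}|^{1/2}<1$. An eigenfunction satisfies
\[
2\re s\int_{0}^{L}\big(|v_{1}|^{2}+|v_{2}|^{2}\big)=(k_{1}^{2}-1)|v_{2}(0)|^{2}+(k_{2}^{2}-1)|v_{1}(L)|^{2}.
\]
If $\re s\geq0$, this gives $v(0)=0$ and hence $v=0$. So Theorem \ref{T1} applies for every $L$. However, \eqref{super} gives $(\varphi_{1}/\varphi_{2})'\geq1+(\varphi_{1}/\varphi_{2})^{2}$, which has no positive solution on $[0,L]$ when $L\geq\pi/2$.
\end{proof}

\begin{rmk}\label{square}
In the statement of \cite[Theorem 3.1]{H}, the left-hand side of \eqref{Hbd} is not squared, while the proof uses the squared inequality. The unsquared inequality implies \eqref{Hbd} when the right-hand side is at most $1$. In general the square is needed. For $\partial_{t}u+\partial_{x}u+u=0$ on $[0,1]$ with $u(t,0)=ku(t,1)$, the weight $f=e^{2x}$ would otherwise allow $|k|<e^{2}$, although the system is unstable for $|k|>e$.
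\end{rmk}

Without a source term, our results answer the question of \cite[Section 2.1]{BCH} as follows.

\begin{cor}
Let $B=0$. A nonresonant system is exponentially stable in the $C^{p}$ norm if and only if $\rho_{\infty}(K)<1$, and it is unstable if $\rho_{\infty}(K)>1$. For general genuinely nonlinear systems, the condition $\rho_{\infty}(K)<1$ is not necessary.
\end{cor}

\begin{proof}
Here $H=K$. An eigenfunction satisfies $v^{\inn}=Ke^{-s\mathcal{T}}v^{\inn}$ with $v^{\inn}\neq0$, so that $\rho(|K|e^{-(\re s)\mathcal{T}})\geq1$. Hence $\sigma_{0}\leq\sigma_{\infty}$ and $\sigma=\sigma_{\infty}$. We conclude with Theorems \ref{T2} and \ref{T4}.
\end{proof}

For instance, suppose that $A$ does not depend on $x$, that at most one field fails to be genuinely nonlinear at $0$, and that $K$ has no zero entry and no two proportional rows. Then the system is nonresonant, whatever its speeds.

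The only systems whose exponential stability is not decided here are the resonant ones with $\sigma_{0}<0\leq\sigma_{\infty}$. Indeed, the proof that exponential stability implies $\sigma_{0}<0$ did not use nonresonance. Theorem \ref{T4} shows that both behaviours occur in this remaining class, and that Taylor coefficients cannot tell them apart.

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{eqs}}

Differentiate \eqref{sys} up to $k-1$ times and eliminate the time derivatives one after the other. This gives
\[
\partial_{t}^{l}\partial_{x}^{k-l}u=(-A)^{l}\partial_{x}^{k}u+O(|u(t)|_{k-1}),
\]
where we used that $\partial_{x}^{j}B(u,x)=O(|u|)$ for $j\leq p-1$. Since $A-\Lambda$ and $E-\mathrm{Id}$ are $O(|u|)$, we obtain \eqref{tx}.

Now differentiate \eqref{sys} $k$ times in $t$:
\begin{equation}
(\partial_{t}+A\partial_{x})\partial_{t}^{k}u=-\sum_{l=1}^{k}\binom{k}{l}\partial_{t}^{l}[A(u,x)]\,\partial_{t}^{k-l}\partial_{x}u-\partial_{t}^{k}[B(u,x)].\label{diff}
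\end{equation}
If $k=1$, the sum is $O(\eps|\partial_{t}u|)$. If $k\geq2$, each of its terms contains a factor of order at most $k-1$, and the sum is $O(\eps|u(t)|_{k-1})$. In both cases $\partial_{t}^{k}[B]=\partial_{u}B\,\partial_{t}^{k}u+O(|u(t)|_{k-1}^{2})$.

Multiply \eqref{diff} by the $i$-th row of $E$. We have $|D_{i}E|\leq\varpi(\eps)$, because $\partial_{x}E(0,x)=0$, and $|\partial_{u}B-M|\leq\varpi(\eps)$. This yields the first inequality in \eqref{eqw}.

When $k=p$, this computation is justified by difference quotients. The function $U=\partial_{t}^{p-1}u$ is $C^{1}$ and solves $\partial_{t}U+A\partial_{x}U=F$, where $\partial_{t}F$ is continuous. Its difference quotients $U^{h}$ in time are $C^{1}$, and $(\partial_{t}+A\partial_{x})U^{h}$ converges uniformly to the right-hand side of \eqref{diff}. We integrate $D_{i}(EU^{h})_{i}$ along an $i$-characteristic and let $h\to0$.

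Differentiating \eqref{bc} gives $\partial_{t}^{k}u^{\inn}=G'(u^{\out})\partial_{t}^{k}u^{\out}+O(|u(t)|_{k-1}^{2})$. The second inequality in \eqref{eqw} follows.

Finally, the difference $v=u-\bar u$ satisfies
\[
\partial_{t}v+A(\bar u,x)\partial_{x}v=-\big(A(u,x)-A(\bar u,x)\big)\partial_{x}u-\big(B(u,x)-B(\bar u,x)\big).
\]
The right-hand side is $-Mv+O(\varpi(\eps)|v|)$, and $|v^{\inn}-Kv^{\out}|\leq\varpi(\eps)|v^{\out}|$. In particular $|v|\leq C|v^{\out}|$ at both ends of the interval. Multiplying by $E(\bar u,x)=\mathrm{Id}+O(\eps)$, we obtain \eqref{eqy}. \qed

\subsection{Proof of Lemma \ref{transport}}

Consider a time interval $[t_{0},t_{0}+h]$ that is shorter than all the crossing times. On this interval a backward characteristic is reflected at most once. Hence
\[
|y(t)|_{0}\leq C\Big(|y(t_{0})|_{0}+b+\int_{t_{0}}^{t}|y(s)|_{0}\,ds\Big).
\]
Gronwall's lemma and iteration give \eqref{sup}.

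Next, a change of variables along the $j$-characteristics shows that
\begin{equation}
\big|\partial_{t}|y_{j}|+\partial_{x}(\lambda_{j}|y_{j}|)\big|\leq C(|y|+b)\label{balance}
\end{equation}
holds in integrated form. Let $m_{j}$ be the affine function equal to $1$ at $x_{j}^{\inn}$ and to a large constant at $x_{j}^{\out}$. Set $V=\sum_{j}\int_{0}^{L}m_{j}|y_{j}|\,dx$. By \eqref{balance} and the boundary inequality, $V'+|y^{\out}|\leq C(V+b)$. Therefore
\[
\sup_{t\leq T}\|y(t)\|_{L^{1}}+\int_{0}^{T}\big(|y^{\inn}|+|y^{\out}|\big)\,dt\leq C_{T}\big(\|y(0)\|_{L^{1}}+b\big).
\]
Let the $i$-characteristic $a$ be given by $x=\mathcal{X}(t)$, $t_{0}\leq t\leq t_{1}$. Integrate \eqref{balance} over the region $\{t_{0}\leq t\leq t_{1},\ 0\leq x\leq\mathcal{X}(t)\}$. The flux through $a$ is $\int_{a}(\lambda_{j}-\lambda_{i})|y_{j}|\,dt$, and all the other terms have just been bounded. Since $\lambda_{j}-\lambda_{i}$ has a constant sign and is bounded away from zero, \eqref{cross} follows. \qed

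\end{document}
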